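\documentclass[11pt,reqno]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks

\title{Equidistribution and inequalities for partitions into squares by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\begin{abstract}
Answering a question of Bringmann and Mahlburg, Ciolan showed by the circle method that asymptotically half of the partitions of $n$ into squares have an even number of parts and that, for large $n$, those whose number of parts has the parity of $n$ form a strict majority. We give a short, self-contained proof of both statements which uses no analysis and no computer. We also show that the majority is strict for every $n\ge65$, as Ciolan predicted.
\end{abstract}
\maketitle

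\section{Introduction}\label{Intro}

A \textit{partition of $n$ into squares} is a way of writing $n$ as a sum of positive squares, called \textit{parts}, without regard to order. The number $9$, for instance, has four of them: $9$, $4+4+1$, $4+1+1+1+1+1$ and the sum of nine ones. We write $p_r(n)$ for the number of partitions of $n$ into $r$-th powers, and $p_r(a,m,n)$ for the number of those in which the number of parts is $a$ modulo $m$. Thus $p_2(0,2,9)=1$ and $p_2(1,2,9)=3$.

By an identity of Glaisher \cite{Glaisher}, the quantity $(-1)^n(p_1(0,2,n)-p_1(1,2,n))$ counts the partitions of $n$ into distinct odd parts. Bringmann and Mahlburg conjectured (see \cite[Conjecture 1]{C1}) that the corresponding difference for squares also alternates in sign, and that it is negligible in comparison with $p_2(n)$. Ciolan settled this in the following form.

\begin{Thm}[Ciolan \cite{C1}]\label{Main}~
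\begin{enumerate}[{\rm (i)}]
\item We have $p_2(0,2,n)\sim p_2(1,2,n)$ as $n\to\infty$.
\item Every sufficiently large $n$ satisfies
\begin{equation}\label{ineq}
\begin{cases}
p_2(0,2,n)>p_2(1,2,n) & \text{if $n$ is even,}\\
p_2(0,2,n)<p_2(1,2,n) & \text{if $n$ is odd.}
\end{cases}
\end{equation}
\end{enumerate}
\end{Thm}

The proof in \cite{C1} combines the circle method, Wright's transformation formulas \cite{Wright} and computer-assisted estimates of Gauss sums. Zhou \cite{Zhou} later obtained a broad generalization of part (i) from Weyl's inequality and the asymptotic formula of Roth and Szekeres \cite{RS}. The work closest to ours is Ciolan's sequel \cite{C2} on higher powers. Besides an analytic proof, it contains in its Section 3 a factorization of the generating function, which is our Lemma \ref{identity}. This factorization gives \eqref{ineq} with $\ge$ and $\le$ in place of $>$ and $<$; see also Gawron and Ulas \cite[Theorem 3.4]{GU}. By itself it neither excludes equality, which does occur, nor gives part (i), for which \cite{C2} again relies on asymptotic formulas.

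The purpose of this note is to settle both of these points in a few lines. Part (ii) follows, for all $n\ge272$, from the greedy algorithm and two numerical identities. Part (i) follows from a single injection, which breaks the largest part of a partition into ones and fours. We need no asymptotic formula for any partition function, and the proof quotes no earlier result.

A short additional calculation by hand gives the exact range of validity of \eqref{ineq}. This range was predicted in the last remark of \cite{C1}, on the basis of computations up to $n=50{,}000$.

\begin{Thm}\label{Sharp}
The inequalities \eqref{ineq} hold for every positive integer $n$ outside the set
\[E=\{4,5,6,7,13,14,15,16,22,23,24,31,39,47,48,56,64\}.\]
For $n\in E$ we have $p_2(0,2,n)=p_2(1,2,n)$.
\end{Thm}

Section \ref{Prelim} contains the factorization and the greedy argument. In Section \ref{Proof} we prove Theorem \ref{Main} and then Theorem \ref{Sharp}, and we close with some remarks.

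\section{Preliminaries}\label{Prelim}

\subsection{Notation}
All series and products are formal power series in $q$, and an empty sum equals $0$. As in \cite{C1}, we put
\[a_2(n)=(-1)^n\big(p_2(0,2,n)-p_2(1,2,n)\big),\]
so that \eqref{ineq} says that $a_2(n)>0$. The odd squares and the doubles of all positive squares form the set
\[S=\{k^2:k\ge1\text{ odd}\}\cup\{2k^2:k\ge1\}=\{1,2,8,9,18,25,32,49,50,72,81,98,\dots\}.\]

\subsection{A key identity}
The following analogue of Glaisher's identity comes from \cite[Section 3]{C2}. We include its proof.

\begin{Lem}\label{identity}
The number of partitions of $n$ into distinct elements of $S$ is $a_2(n)$.
\end{Lem}

\begin{proof}
Giving each part $k^2$ the weight $-(-q)^{k^2}$, and then separating the numerators according to the parity of $k$, we get
\begin{align*}
\sum_{n\ge0}a_2(n)q^n&=\prod_{k\ge1}\frac1{1+(-q)^{k^2}}=\prod_{k\ge1}\frac{1-(-q)^{k^2}}{1-q^{2k^2}}\\
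&=\prod_{k\text{ odd}}\big(1+q^{k^2}\big)\prod_{k\ge1}\frac{1-q^{4k^2}}{1-q^{2k^2}}=\prod_{s\in S}(1+q^s).\qedhere
\end{align*}
\end{proof}

\subsection{The greedy algorithm}
The next lemma is a form of a classical argument of Richert \cite{Richert}.

\begin{Lem}\label{greedy}
Let $T=\{t_1<t_2<\cdots\}$ be an infinite subset of $S$ with $t_{i+1}\le2t_i$ for all $i$. If each of $N,N+1,\dots,N+t_1-1$ is a sum of distinct elements of $S\setminus T$, then $a_2(n)>0$ for all $n\ge N$.
\end{Lem}

\begin{proof}
Starting from $n-N$, repeatedly subtract the largest element of $T$ not exceeding the current number, until a remainder $\rho$ with $0\le\rho<t_1$ is left. No element is used twice, because $t_i\le m<t_{i+1}$ implies $m-t_i<t_i$. Hence $n$ is the sum of $N+\rho$ and of distinct elements of $T$. Since $N+\rho$ is a sum of distinct elements of $S\setminus T$, Lemma \ref{identity} gives $a_2(n)>0$.
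\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For part (ii), let $T=\{8,9,18,25,49,81,121,\dots\}$ consist of $8$, $18$ and the odd squares greater than $1$. Consecutive elements have ratio at most $2$, since $(k+2)^2/k^2\le49/25$ for $k\ge5$. The numbers $1$, $2$, $50$, $72$, $98$, $128$, $200$ lie in $S\setminus T$, and
\[272=72+200,\qquad 276=50+98+128.\]
Adding $1$, $2$ or both to these sums, we see that each of $272,\dots,279$ is a sum of distinct elements of $S\setminus T$. By Lemma \ref{greedy}, we have $a_2(n)>0$ for all $n\ge272$.

For part (i), take a partition of $n$ into distinct elements of $S$ and split each part $2k^2$ into $k^2+k^2$. Nothing is lost in this way, since the binary digits of the new multiplicity of $k^2$ tell which of $k^2$ and $2k^2$ were present. By Lemma \ref{identity}, we obtain a set $\mathcal A$ of exactly $a_2(n)$ partitions of $n$ into squares. In each of them no part occurs more than three times, and the part $4$ occurs at most twice.

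Suppose that $n>375$. Let $\lambda\in\mathcal A$ have largest part $k^2$, and let $s\le11$ be the sum of its ones and fours. Then
\[n\le3(1^2+\dots+k^2)\le3k^3,\]
so $k\ge(n/3)^{1/3}>5$. For each integer $j$ with $0\le j\le k^2/4$, replace one copy of $k^2$ in $\lambda$ by $j$ fours and $k^2-4j$ ones. The result $\mu$ is again a partition of $n$ into squares.

We claim that $\mu$ determines the pair $(\lambda,j)$. Its ones and fours add up to $k^2+s$, and this number determines $k$ and $s$ because $0\le s\le11<(k+1)^2-k^2$. Since $\lambda$ has at most three ones, it has $\lfloor s/4\rfloor$ fours and $s-4\lfloor s/4\rfloor$ ones. Its other parts are the parts of $\mu$ greater than $4$, together with one more copy of $k^2$. Finally, $j$ is the number of fours in $\mu$ minus the number of fours in $\lambda$. This proves the claim.

For each $\lambda$ there are more than $k^2/4\ge\frac14(n/3)^{2/3}>\frac19n^{2/3}$ choices of $j$. Therefore $p_2(n)\ge\frac19n^{2/3}a_2(n)$, that is,
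\begin{equation}\label{rate}
\frac{|p_2(0,2,n)-p_2(1,2,n)|}{p_2(0,2,n)+p_2(1,2,n)}\le\frac9{n^{2/3}}\qquad(n>375),
\end{equation}
and part (i) follows.
\end{proof}

This finishes the proof of Ciolan's theorem. To lower $272$ to $65$ we only have to choose $T$ differently.

\begin{proof}[Proof of Theorem \ref{Sharp}]
Write $[u,v]=\{u,u+1,\dots,v\}$. The sums of distinct elements of $\{1,2,8,9,18\}$ form the set
\[V=[0,3]\cup[8,12]\cup[17,21]\cup[26,30]\cup[35,38].\]
Allowing $25$ and $32$ as well, we obtain the set $U=V+\{0,25,32,57\}$, namely
\begin{align*}
U={}&[0,3]\cup[8,12]\cup[17,21]\cup[25,30]\cup[32,38]\cup[40,46]\\
&\cup[49,55]\cup[57,63]\cup[65,70]\cup[74,78]\cup[83,87]\cup[92,95].
\end{align*}
Thus $[0,64]\setminus U=E$. The only further elements of $S$ up to $64$ are $49$ and $50$, and they do not help to represent $56$ or $64$, since $6,7,14,15\notin U$. By Lemma \ref{identity}, the theorem holds for $n\le64$. Next,
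\begin{align*}
U&\supset[65,70],\\
U+50&\supset[67,71]\cup[75,80]\cup[82,88]\cup[90,96]\cup[99,105]\cup[107,113],\\
U+72&\supset[72,75]\cup[80,84]\cup[89,93]\cup[97,102]\cup[104,110].
\end{align*}
These intervals cover the $49$ integers in $[65,113]$, and no odd square greater than $25$ has been used. Lemma \ref{greedy}, with $N=65$ and $T=\{k^2:k\ge7\text{ odd}\}$, gives $a_2(n)>0$ for all $n\ge65$.
\end{proof}

\begin{Rem}
The analytic proofs give information beyond Theorem \ref{Main}. In particular, \cite{C1} contains an asymptotic formula for $a_2(n)$, which shows that the left-hand side of \eqref{rate} decays exponentially in $n^{1/3}$. We do not recover that formula. The common asymptotic value of $p_2(0,2,n)$ and $p_2(1,2,n)$ follows, just as in \cite{C1}, by halving Wright's formula \cite[Theorem 2]{Wright} for $p_2(n)$.
\end{Rem}

\begin{Rem}
The reason behind part (i) is that partitions with few ones are rare. In much greater generality this goes back to Bateman and Erd\H os \cite{BE}, whose results include $p_2(n)-p_2(n-4)=o(p_2(n))$. A direct injection suffices here because all multiplicities in $\mathcal A$ are bounded, which forces the largest part to be large.
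\end{Rem}

\begin{Rem}
The argument also yields the extension of Theorem \ref{Main} to $r$-th powers, $r\ge2$, given in \cite[Theorem 2]{C2}. If $a_r(n)=(-1)^n(p_r(0,2,n)-p_r(1,2,n))$, the computation in Lemma \ref{identity} becomes
\[\sum_{n\ge0}a_r(n)q^n=\prod_{k\text{ odd}}\big(1+q^{k^r}\big)\prod_{k\ge1}\big(1+q^{2k^r}+\dots+q^{(2^r-2)k^r}\big).\]
Hence $a_r(n)$ counts the partitions of $n$ into $r$-th powers in which all multiplicities are less than $2^r$ and even parts have even multiplicity. In such a partition the largest part $k^r$ satisfies $n\le2^rk^{r+1}$, and the parts $1$ and $2^r$ add up to less than $4^r$. For large $n$ we have $4^r\le(k+1)^r-k^r$, so breaking $k^r$ into parts $1$ and $2^r$ is injective as before, and $a_r(n)=O_r\big(n^{-r/(r+1)}p_r(n)\big)$.

For positivity we may quote Sprague's theorem \cite{Sprague} that every sufficiently large integer is a sum of distinct positive $r$-th powers. Write $\lfloor n/2\rfloor$ in this form, take every summand twice, and add a part $1$ if $n$ is odd. The resulting partition is counted by $a_r(n)$, so $a_r(n)>0$ for large $n$.
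\end{Rem}

\begin{thebibliography}{99}

\bibitem{BE} P. T. Bateman and P. Erd\H os, Monotonicity of partition functions, \textit{Mathematika} \textbf{3} (1956), 1--14.

\bibitem{C1} A. Ciolan, Asymptotics and inequalities for partitions into squares, \textit{Int. J. Number Theory} \textbf{16} (2020), no. 1, 121--144; arXiv:1806.00708.

\bibitem{C2} A. Ciolan, Equidistribution and inequalities for partitions into powers, arXiv:2002.05682 (2020).

\bibitem{GU} F. Gawron and M. Ulas, Signs behaviour of sums of weighted numbers of partitions, arXiv:2202.05221 (2022).

\bibitem{Glaisher} J. W. L. Glaisher, On formulae of verification in the partition of numbers, \textit{Proc. Royal Soc. London} \textbf{24} (1876), 250--259.

\bibitem{Richert} H.-E. Richert, \"Uber Zerf\"allungen in ungleiche Primzahlen, \textit{Math. Z.} \textbf{52} (1949), 342--343.

\bibitem{RS} K. F. Roth and G. Szekeres, Some asymptotic formulae in the theory of partitions, \textit{Quart. J. Math. Oxford Ser. (2)} \textbf{5} (1954), 241--259.

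\bibitem{Sprague} R. Sprague, \"Uber Zerlegungen in $n$-te Potenzen mit lauter verschiedenen Grundzahlen, \textit{Math. Z.} \textbf{51} (1948), 466--468.

\bibitem{Wright} E. M. Wright, Asymptotic partition formulae. III. Partitions into $k$-th powers, \textit{Acta Math.} \textbf{63} (1934), 143--191.

\bibitem{Zhou} N. H. Zhou, Note on partitions into polynomials with number of parts in an arithmetic progression, arXiv:1909.13549 (2019).

\end{thebibliography}
\end{document}
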